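\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\reg}{\operatorname{reg}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Sp}{\operatorname{Sp}}

\begin{document}

\title[SYZ for arbitrary Minkowski decompositions]{SYZ mirrors for arbitrary Minkowski decompositions and K\"ahler parameters of local transitions}
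\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Minkowski decomposition of a lattice polytope gives a partial smoothing of a toric Gorenstein singularity. For any decomposition and any projective crepant resolution $X$ of the partial smoothing, this paper computes the open Gromov-Witten invariants and the SYZ mirror of $X$. In dimension three it proves that this mirror is obtained from the mirror of a toric resolution, by analytic continuation and monomial specialization of the K\"ahler parameters, if and only if $X$ is simply connected.
\end{abstract}

\maketitle

\section{Introduction}

Fix a lattice $N$ of rank $n-1$ and a full-dimensional lattice polytope $P\subset N_\R$. A factorization of a Laurent polynomial with Newton polytope $P$ gives a Minkowski decomposition $P=R_0+\dots+R_p$ into lattice polytopes. By Altmann \cite{Alt}, the same decomposition gives a deformation $\bX_c$ of the $n$-dimensional toric Gorenstein singularity $X_P$ defined by the cone over $P$.

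Lau \cite{Lau} found that SYZ mirror symmetry connects these two facts when every $R_i$ is a unimodular simplex. In that case $\bX_c$ is smooth, and its SYZ mirror is $\bu\bv=\prod_i\sum_{v\in R_i\cap N}z^v$. His computation relies on the absence of holomorphic spheres. For any other decomposition $\bX_c$ is singular, and its resolutions contain spheres which bubble off the discs. The first purpose of this paper is to treat \emph{all} decompositions.

\begin{thm}[see Theorems \ref{thm:open} and \ref{thm:SYZ} for the detailed statement]\label{thm:A}
Let $X$ be a projective crepant resolution of the partial smoothing given by $P=R_0+\dots+R_p$. It determines a toric Calabi-Yau manifold $Y_i$ with polytope $R_i$ for each $i$. Let $\bu\bv=g^{Y_i}(z)$ be the SYZ mirror of $Y_i$. Then the SYZ mirror of $X$ is
$$\bu\bv=g^X(z):=g^{Y_0}(z)\cdots g^{Y_p}(z).$$
\end{thm}

The factors are known explicitly by the work of Chan-Cho-Lau-Tseng \cite{CCLT}, which is the case $p=0$. The singularity need not be isolated. For $n\le3$ a resolution $X$ always exists. For $n\ge4$ it may not, and we do not consider orbifolds.

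The second purpose concerns the transition from a toric crepant resolution $Y$ of $X_P$ to $X$. For smoothings, Lau proved that $g^X$ is a specialization of $g^Y$. This specialization is made in the coefficients of the mirror equation, and outside two examples it gives no information on the K\"ahler parameters $q$ of $Y$. The theorem of Li-Ruan on conifold transitions \cite{LR} and Ruan's crepant resolution conjecture \cite{Ruan} suggest a stronger statement: one should be able to continue $g^Y(q)$ analytically \emph{in $q$}, and then set each $q$ equal to $1$ or to a monomial in the K\"ahler parameters $Q$ of $X$. We decide when this holds for threefolds.

\begin{thm}[see Theorem \ref{thm:ct} for the complete statement]\label{thm:B}
Let $n=3$. If $X$ is simply connected, there are a monomial map $\phi$ and a holomorphic branch of $g^Y(q)$ such that
$$g^Y(\phi(Q))=g^X(Q).$$
If $X$ is not simply connected, no holomorphic branch of $g^Y$ takes the value $g^X(Q)$, for any $Q$.
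\end{thm}

For instance, the stronger statement fails for the transition from $K_{\bP^1\times\bP^1}$ to $T^*\R\bP^3$. The singularities in \cite{Lau} are isolated, and for $n\ge4$ their polytopes have no non-trivial lattice decomposition. The case $n=2$ is one of the two examples just mentioned. So Theorem \ref{thm:B} settles the question in the whole setting of that paper. For small transitions in any dimension we also prove an open Li-Ruan formula, which needs no analytic continuation (Theorem \ref{thm:small}). We have no criterion for the remaining transitions with $n\ge4$.

The paper draws on several earlier works. We use the fibration of Gross \cite{Gro} and the SYZ construction of Chan-Lau-Leung \cite{CLL}, which builds on Auroux \cite{Aur}. Achig-Andrango \cite{AA} gave another proof of Lau's formula for smooth $\bX_c$, and Kanazawa-Lau \cite{KL} treated generalized and orbifolded conifolds. As remarked in \cite{Lau}, the Gross-Siebert program leads one to expect a product over the parallel walls. Our proof of the product formula closes discs up to spheres, an idea due to Chan \cite{Chan} in the toric case.

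For Theorem \ref{thm:B} we write the mirror map as a regulator period, following Doran-Kerr \cite{DK}, and study the monodromy of the mirror curve. For curves on smooth toric surfaces this monodromy was studied by Cr\'etois-Lang \cite{CL} and Salter \cite{Sal}. Our surfaces are usually singular. We use instead Janssen's theory of vanishing lattices \cite{Jan}, as Beauville \cite{Bea} did for projective hypersurfaces, together with a Sylow argument from Fischer's theory of $3$-transpositions \cite{Fis}.

\section{Partial smoothings and their crepant resolutions}

Let $M$ be the dual lattice of $N$. Let $T=N\otimes\C^\times$, with coordinate $\zeta$ and compact subgroup $T_c$. Put $A=P\cap N$ and $A_i=R_i\cap N$. After translation we assume $0\in A_i$ for all $i$. For distinct $c_0,\dots,c_p\in\C$, the fiber of Altmann's family is
$$\bX_c=\operatorname{Spec}\bigoplus_{m\in M}\C[t]\cdot\zeta^m\prod_{i=0}^p(t-c_i)^{-\min\langle m,R_i\rangle}.$$
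The map $t:\bX_c\to\C$ is a trivial $T$-bundle away from the $c_i$. Over $U_i=\C-\{c_j:j\ne i\}$ it agrees with the toric variety of the cone over $R_i\times\{1\}$, on which $t-c_i$ is the character $(0,1)\in M\oplus\Z$.

Choose a regular unimodular triangulation $\cT_i$ of each $R_i$, and let $Y_i$ be the toric Calabi-Yau $n$-fold whose fan is the cone over $\cT_i$. The parts of the $Y_i$ lying over the $U_i$ glue to a projective crepant resolution $X\to\bX_c$. Its fiber over $c_i$ is the reduced divisor $\sum_{v\in A_i}D_{i,v}$.

\begin{lemma}\label{lem:X}
Every projective crepant resolution of $\bX_c$ has this form. Moreover $\pi_1(X)$ is the quotient of $N$ by the span of $A_0\cup\dots\cup A_p$.
\end{lemma}

\begin{proof}
A crepant resolution is an isomorphism over the smooth locus. Work over $U_i$. The components of $t^{-1}(c_i)$ are log canonical places of the toric boundary, so they are toric valuations. Their complement has trivial Picard group, so they support an ample divisor. Its section ring is spanned by monomials. Hence the resolution is toric over $U_i$, and so it comes from a regular unimodular triangulation.

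The fundamental group of $T\times(\C-\{c_0,\dots,c_p\})$ is the product of $N$ with the free group on loops $l_i$ around the $c_i$. Adding $D_{i,v}$ kills $(v,l_i)$. Since $0\in A_i$, the formula follows.
\end{proof}

\section{Gross fibration and disc classes}

Add a fiber $D_\infty=T\times\{\infty\}$ to obtain $t:\bar X\to\bP^1$. Take a $T_c$-invariant K\"ahler form $\omega$ on $\bar X$ with moment map $\mu$. Fix $K\in\C$ and put $D_0=\{t=K\}$. The Gross fibration is $(\mu,|t-K|)$. Its fibers are special Lagrangian for the volume form $\der\log\zeta_1\wedge\dots\wedge\der\log\zeta_{n-1}\wedge\der\log(t-K)$, which has simple poles on $D_0+D_\infty$.

By a \emph{torus fiber} we mean a fiber $F$ which $t$ maps onto a circle avoiding the $c_i$. A level set of $\mu$ in a free $T$-orbit is a single $T_c$-orbit. So $F$ is a torus, given over the circle by $\log|\zeta|=r(t)$ for a smooth $N_\R$-valued function $r$. We give it the standard spin structure. By \cite[Lemma 3.1]{Aur}, a class $\beta\in H_2(\bar X,F)$ has Maslov index $2\beta\cdot(D_0+D_\infty)$.

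Let $\bD\subset\bP^1$ be either of the two closed discs bounded by $t(F)$, and let $I=\{i:c_i\in\bD\}$. A class $\beta\in H_2(t^{-1}(\bD),F)$ has a degree over $\bD$, and it has intersection vectors
$$k_i=\sum_{v\in A_i}(\beta\cdot D_{i,v})\,e_{i,v}\in\Z^{A_i},\qquad i\in I.$$
The entries of each $k_i$ add up to the degree.

\begin{lemma}\label{lem:class}
The degree and the $k_i$ determine $\beta$. There are functions $\lambda_i:A_i\to\R$ with $\lambda_i(0)=0$, independent of $F$ and $\bD$, such that the degree zero class $e_{i,v}-e_{i,0}$ has boundary $v\in N=H_1(T_c)$ and area $\langle\mu(F),v\rangle+\lambda_i(v)$.
\end{lemma}

\begin{proof}
If the degree and all $k_i$ vanish, $\beta$ comes from $T\times(\bD-\{c_i\})$. It is then a sum of products of a circle in $T$ with a small loop around some $c_i$. Such a torus bounds the orbit, under the circle, of a local section of $t$ through $D_{i,0}$. So $\beta=0$.

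Let $vw$ be an edge of $\cT_i$. The circle generated by $v-w$ fixes the connected manifold $D_{i,v}\cap D_{i,w}$, so $\langle\mu,v-w\rangle$ is constant there. These constants add up to zero around each triangle of $\cT_i$. Hence they can be written as $\lambda_i(w)-\lambda_i(v)$. Sweep out, by this circle, a path in $t^{-1}(\bD)$ from $F$ to $D_{i,v}\cap D_{i,w}$. The result is a disc of class $e_{i,v}-e_{i,w}$, with boundary $v-w$ and area $\langle\mu(F),v-w\rangle+\lambda_i(v)-\lambda_i(w)$. Now add along a chain of edges.
\end{proof}

The \emph{K\"ahler parameters} of $X$ are $Q_{i,v}=e^{-\lambda_i(v)}$. Later we regard them as independent variables in $\C^\times$. They are redundant, but only up to rescaling the mirror coordinates.

\section{SYZ of resolved partial smoothings}

For $\beta$ of Maslov index two, let $\mathcal M_1(\beta)$ be the moduli space of stable discs with one boundary marked point. It has no boundary, by Lemma \ref{lem:discs} below. The open Gromov-Witten invariant $n_\beta$ is the virtual number of its elements which send the marked point to a given $x_0\in F$ \cite{FOOO}. We apply the construction of \cite{CLL} in the form used in \cite{Lau}:
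\begin{enumerate}
\item Consider pairs $(F,\nabla)$ of a torus fiber and a flat $U(1)$-connection on it. Put $Z_\beta=e^{-\omega(\beta)}\mathrm{Hol}_\nabla(\partial\beta)$ and, for $v\in N$, $z^v=e^{-\langle\mu(F),v\rangle}\mathrm{Hol}_\nabla(v)$.
\item Summing over classes of Maslov index two, put
$$\bu=\sum_{\beta\cdot D_0=1}n_\beta Z_\beta,\qquad \bv=\sum_{\beta\cdot D_\infty=1}n_\beta Z_\beta.$$
\item The SYZ mirror is the spectrum of the ring generated by $\bu$, $\bv$ and the $z^v$.
\end{enumerate}

We first recall the toric case. Let $Y$ be given by a regular unimodular triangulation of $P$. Disc classes bounded by a moment-map fiber are identified with $\Z^A$ by intersection numbers. Sphere classes form the lattice $\bL\subset\Z^A$ of affine relations. Put
$$g^Y(q)=\sum_{v\in A}q_v(1+\delta_v)z^v,\qquad 1+\delta_v=\sum_{\alpha\in\bL}n^Y_{e_v+\alpha}\,q^\alpha.$$
The SYZ mirror of $Y$ is $\bu\bv=g^Y$ \cite{CLL}. For $g=\sum a_vz^v$, let $\ell_v(g)$ be the constant term in $z$ of the series $\log\bigl(1+\sum_{w\ne v}a_wa_v^{-1}z^{w-v}\bigr)$.

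\begin{thm}[Open mirror theorem \cite{CCLT}]
The coefficients $a_v=q_v(1+\delta_v)$ of $g^Y$ satisfy
\begin{equation}\label{eq:norm}
q_v=a_v\exp\ell_v(g^Y),\qquad v\in A.
\end{equation}
\end{thm}

In \cite{CCLT} the $\ell_v$ are written out as hypergeometric series. The form \eqref{eq:norm} is the normalization condition of Gross-Siebert; see \cite{GS,Lau2}. It determines the $\delta_v$ recursively. By the inverse function theorem they converge near the large volume limit, where $q\mapsto g^Y(q)\in\C^A$ is locally biholomorphic. All this applies to each $Y_i$. If $R_i$ is not full-dimensional then $Y_i$ has a torus factor, in which discs are constant and unobstructed.

\begin{lemma}\label{lem:discs}
A torus fiber bounds no non-constant stable disc of Maslov index less than two. A stable disc of index two consists of a holomorphic section $\sigma$ of $t$ over one of the two discs $\bD$, with trees of spheres in the fibers over $c_i$, $i\in I$. For each such $i$, the section meets a single divisor $D_{i,v_i}$. For each choice of the $v_i$, there is exactly one such section through a given point of $F$.
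\end{lemma}

\begin{proof}
A holomorphic disc in $T$ with boundary on a $T_c$-orbit is constant. So $t$ is non-constant on every non-constant disc component, which therefore meets $D_0+D_\infty$. A sphere on which $t$ is non-constant meets both $D_0$ and $D_\infty$. The other non-constant spheres lie in singular fibers. This proves the first two assertions.

A section meets $\sum_vD_{i,v}$ with multiplicity one, so it passes through the open orbit of a single $D_{i,v_i}$. Let $B_i$ map $\bD$ biholomorphically to the unit disc, with $B_i(c_i)=0$. The sections in question are $\zeta=e^f\prod_{i\in I}B_i^{v_i}$, where $f:\bD\to N_\C$ is holomorphic and $\operatorname{Re}f=r$ on $\partial\bD$. Such an $f$ exists and is unique up to an imaginary constant.
\end{proof}

Thus, as a set, the moduli space through $x_0$ is a product of spaces of bubbles. These spaces are usually obstructed, and the point of the next proof is to split the virtual count as well.

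\begin{thm}\label{thm:open}
Let $\beta\in H_2(t^{-1}(\bD),F)$ have degree one and intersection vectors $k_i$. Then
$$n_\beta=\prod_{i\in I}n^{Y_i}_{k_i}.$$
\end{thm}

\begin{proof}
We show that $n_\beta=\prod_{i\in I}m_i$, where $m_i$ depends only on $Y_i$ and $k_i$. The same argument applies to a moment-map fiber of $Y_i$ itself, and then gives $m_i=n^{Y_i}_{k_i}$.

We may assume $k_i=e_{i,v_i}+\alpha_i$ for a sphere class $\alpha_i$ of $Y_i$, since otherwise both sides vanish. Here $k_i$ determines $v_i$. Let $\sigma$ be the corresponding section through $x_0$. The space to be counted is $\prod_i\mathcal N_i$, where $\mathcal N_i$ consists of the one-pointed genus-zero stable maps to $Y_i$ of class $\alpha_i$ through $\sigma(c_i)$. If $\alpha_i=0$, put $m_i=1$ and ignore this index from now on. After a M\"obius transformation, which does not affect the local models, assume $\bD\subset\C$.

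\emph{Step 1: coordinates.} The map $(e^\xi,\tau)\mapsto e^\xi\cdot\sigma(\tau)$ identifies $T\times\bD$ with an open subset of $t^{-1}(\bD)$, and $T_c\times\partial\bD$ with $F$. So $\sigma$ is regular and has sign $+1$. Put $w_0=t(x_0)$, and fix an interior point $w_1\in\bD$ different from the $c_i$. Parametrize the disc component of any nearby map by $w\in\bD$, so that the marked point is $w_0$ and $\tau(w_1)=w_1$. With this normalization and the constraint at $x_0$, the linearized Cauchy-Riemann operator of $\sigma$ is bijective.

Near $t^{-1}(c_i)$, multiply the identification of $X$ with $Y_i$ by a holomorphic $T$-valued function of $t$, so that $\sigma$ becomes $s_i(w)=(w-c_i)^{(v_i,1)}$. Write the big torus of $Y_i$ as $T\times\C^\times$, with second factor generated by $(v_i,1)$. It acts on the coordinates $(e^\xi,\tau-c_i)$ by multiplication. Fix small disjoint discs $\bD_i=\{|w-c_i|<\epsilon\}$.

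\emph{Step 2: closed models.} Let $\hat Y_i$ be the toric manifold obtained from $Y_i$ by enlarging the chart $T\times\C$ to $T\times\bP^1$. Consider one-pointed genus-zero stable maps to $\hat Y_i$ of class $[s_i]+\alpha_i$ through $s_i(\infty)$. As in Lemma \ref{lem:discs}, each consists of $s_i$ and an element of $\mathcal N_i$. This space is compact and has virtual dimension zero. Define $m_i$ to be its virtual count.

Recall that Kuranishi charts have the form $\{y:\bar\partial y\in E(y)\}$. Here $E(y)$ is a finite-dimensional space of $(0,1)$-forms, assigned to each map $y$ near the center of the chart. The assignments must be smooth, transverse to the linearized operator, nested for nearby centers and invariant under automorphisms. Any such data give a Kuranishi structure \cite[Section 5 onward]{FOOO2}, and the count does not depend on them \cite{FO,FOOO}.

Choose such data $E_i$ for the closed problem in the usual way, by means of auxiliary marked points. Place these points on the bubbles or in $|w-c_i|<\epsilon/2$. Take the forms to be supported on the bubble tree $C_i$ and to surject onto $H^1(C_i,y^*TY_i(-x))$, where $x$ is the attaching point. Then $E_i(y)$ depends only on the domain and on the part of $y$ over $|w-c_i|<\epsilon/2$.

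\emph{Step 3: transfer to discs.} Let $u$ be a map near $\prod\mathcal N_i$, not necessarily holomorphic. On $\partial\bD_i$ write
$$\Bigl(\xi,\ \log\frac{\tau-c_i}{w-c_i}\Bigr)=\eta_i^++\eta_i^-,$$
separating the non-negative and the negative Fourier modes. Then $\eta_i^+$ extends holomorphically to $\bD_i$, and we extend it by constants to the bubbles. Likewise $\eta_i^-$ extends to $\bP^1-\bD_i$ and vanishes at $\infty$. Define a closed curve $u_i$ in $\hat Y_i$ by
$$u_i=\exp(-\eta_i^+)\cdot u\ \text{ over }\bD_i,\qquad u_i=\exp(\eta_i^-)\cdot s_i\ \text{ elsewhere}.$$
Since $\eta_i^+$ is holomorphic, $\bar\partial u=\exp(\eta_i^+)_*\bar\partial u_i$ over $\bD_i$. Put
$$E(u)=\bigoplus_i\exp(\eta_i^+)_*E_i(u_i).$$
This is smooth in $u$, because $\eta_i^+$ is a Cauchy integral. Nesting and invariance are inherited from the $E_i$. If $u$ is holomorphic then $\eta_i^\pm=0$, and by Step 1 the cokernel of the linearized operator is $\bigoplus_iH^1(C_i,u^*TY_i(-x))$. So $E$ is transverse, and we may compute $n_\beta$ with it.

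\emph{Step 4: the charts are products.} If $\bar\partial u\in E(u)$, then $u_i$ is holomorphic across $\partial\bD_i$ and $\bar\partial u_i\in E_i(u_i)$. We invert the map $u\mapsto(u_i)$ near the moduli space.

Suppose $\bar\partial y_i\in E_i(y_i)$. Parametrize the main component of $y_i$ so that $\tau=w+O(1/w)$ at $\infty$. Outside $|w-c_i|<\epsilon/2$ it is then holomorphic and close to $s_i$. The coordinate $w$ on $u_i$ has this form up to a small translation. So a preimage of $(y_i)$ is the same as the following data: small numbers $b_i\in\C$, and a holomorphic map $(\xi,\tau)$ on $\bD-\bigcup\bD_i$, satisfying the boundary condition and the constraints at $w_0,w_1$, such that
\begin{equation}\label{eq:match}
\eta_i^-(\xi,\tau)=\log\bigl(y_i(w-b_i)/s_i(w)\bigr)\quad\text{on }\partial\bD_i.
\end{equation}
Indeed $u$ must then equal $\exp(\eta_i^+)\cdot y_i(w-b_i)$ over $\bD_i$.

Both sides of \eqref{eq:match} have only negative modes. For $y_i=s_i$, a solution is $(\xi,\tau,b)=(0,w,0)$. The linearization there is
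$$(\dot\xi,\dot\tau,\dot b)\longmapsto\Bigl(\dot\xi^-,\ \Bigl(\frac{\dot\tau+\dot b_i}{w-c_i}\Bigr)^-\Bigr)_i.$$
By the bijectivity in Step 1, the negative modes of $(\dot\xi,\dot\tau)$ on all the $\partial\bD_i$ can be prescribed freely, and they determine $(\dot\xi,\dot\tau)$. The number $\dot b_i$ then adjusts the remaining coefficient, that of $(w-c_i)^{-1}$ in the second component. So the linearization is an isomorphism of H\"older spaces, and the implicit function theorem gives a unique small solution.

\emph{Step 5: counting.} After shrinking, $u\mapsto(u_i)$ is thus a homeomorphism from each chart to a product of charts, and a diffeomorphism on each stratum. It identifies the obstruction bundles and the Kuranishi maps. It commutes with automorphisms and coordinate changes, because its formula does not involve the chart.

On the locus where no node on the disc is smoothed, the disc component is $\sigma$ and the map is the identity on bubbles. The map also leaves the domain over $\bD_i$ unchanged, and with it the smoothing of the nodes. The orientations are the complex ones on these data, multiplied on the open side by the sign $+1$ of $\sigma$. Hence they agree.

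Finally choose generic multisections for the closed problems. Their zeros are transverse and have smooth domains. The product multisection computes $n_\beta$, and so $n_\beta=\prod m_i$.
\end{proof}

\begin{thm}\label{thm:SYZ}
After rescaling $\bv$ by a constant, the SYZ mirror of $X$ is
$$\bu\bv=g^X(Q):=\prod_{i=0}^pg^{Y_i}(Q_i),\qquad Q_i=(Q_{i,v})_{v\in A_i},$$
where the factors are determined by \eqref{eq:norm}.
\end{thm}

\begin{proof}
Let $I$ index the $c_i$ inside the circle $t(F)$. Let $z_0$ and $z_\infty$ be the functions $Z_\beta$ of the sections over the inner and the outer disc with all $v_i=0$. By Lemmas \ref{lem:class} and \ref{lem:discs} and Theorem \ref{thm:open},
$$\bu=z_0\prod_{i\in I}g^{Y_i}(Q_i),\qquad\bv=z_\infty\prod_{i\notin I}g^{Y_i}(Q_i).$$
The classes of these two sections add up to the class of the sphere $\{\zeta=1\}\subset\bar X$. So $z_0z_\infty$ is a constant independent of $F$, and the relation follows. There is no other relation, since $\bu,z_1,\dots,z_{n-1}$ are algebraically independent.
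\end{proof}

\begin{remark}
If $R_i$ is a unimodular simplex, then $g^{Y_i}=\sum_vQ_{i,v}z^v$. For an exact form on a smoothing one has $Q=1$, which gives Lau's polynomial. In general $Q_i\mapsto g^{Y_i}$ is locally biholomorphic. So the SYZ mirrors fill an open subset of the variety of all products $g_0\cdots g_p$ with Newton polytopes $R_0,\dots,R_p$.
\end{remark}

\section{Local transitions}

Let $Y$ be a projective toric crepant resolution of $X_P$. Let $\lambda_i:A_i\to\R$ be convex functions inducing the $\cT_i$. For $b\in M_\R$, let $\sigma_i(b)$ be the simplex of $\cT_i$ on which $\lambda_i+b$ is minimal. The sums $\sum_i\sigma_i(b)$ form the \emph{mixed subdivision} $\cS$ of $P$. In particular each vertex of $\cS$ comes with an expression $v=\sum v_i$, where $v_i\in A_i$. The toric variety $Y_\cS$ of $\cS$ is the degeneration of $X$ in which all the $c_i$ collide.

\subsection{Small transitions}

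\begin{thm}[Open Li-Ruan formula]\label{thm:small}
Suppose $Y$ is a small resolution of $Y_\cS$, that is, its triangulation refines $\cS$ and every point of $A$ is a vertex of $\cS$. Define $\pi:\Z^A\to\bigoplus_i\Z^{A_i}$ by $\pi(e_v)=\sum_ie_{i,v_i}$. Then for a torus fiber enclosing all the $c_i$, and a class $\beta$ of degree one in $X$,
$$n_\beta=\sum_{\pi(k)=\beta}n^Y_k,$$
and the sum has finitely many non-zero terms. Equivalently, $g^X(Q)$ is $g^Y(q)$ evaluated at $q_v=\prod_iQ_{i,v_i}$.
\end{thm}

\begin{proof}
Give $Q_{i,v}$ the degree $\lambda_i(v)$, and give $q_v$ the degree $\lambda(v)=\sum_i\lambda_i(v_i)$. Fix $v$ and choose $b$ with $\sigma_i(b)=\{v_i\}$ for all $i$. Then $\lambda+b$ has a strict minimum on $A$ at $v$. So an exponent $\sum_wk_w(e_w-e_v)\in\bL$ occurring in $\ell_v$ has degree at least $\kappa\sum_wk_w$, for a fixed $\kappa>0$. Hence the monoid generated by the exponents of all the $\ell_v$ has finitely many elements below any given degree.

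By \eqref{eq:norm}, the $\delta_v$ are supported on this monoid. So the substitution involves only finite sums. Its result solves \eqref{eq:norm}, and each $a_v/q_v-1$ has positive degree. By induction on the degree, there is only one such solution.

The coefficient of $z^v$ in $g^X$ is also $\prod_iQ_{i,v_i}$ plus terms of higher degree. Equation \eqref{eq:norm} for $g^X$ says that $\log(g^X/q_vz^v)$ has zero constant term in $z$, where we expand with $\deg z^w=\langle b,w\rangle$. This logarithm equals $\sum_i\log(g^{Y_i}/Q_{i,v_i}z^{v_i})$, and each summand has zero constant term by \eqref{eq:norm} for $Y_i$.
\end{proof}

\subsection{Arbitrary transitions of threefolds}
From now on $n=3$. A \emph{branch} of $g^Y$ is a holomorphic germ obtained from $q\mapsto g^Y(q)\in\C^A$ by analytic continuation along a path in $(\C^\times)^A$ starting near the large volume limit.

Let $\check T=\operatorname{Hom}(N,\C^\times)$, and let $Z\supset\check T$ be the toric surface of $P$ with its fixed points removed. Let $\cU_0\subset\C^A$ consist of the polynomials with non-zero coefficients at the vertices of $P$. For $g\in\cU_0$, the curve $C_g=\{g=0\}\subset\check T$ has compact closure $\bar C_g\subset Z$. Call $g$ \emph{nodal} if $\bar C_g$ is transverse to $Z-\check T$ and $C_g$ has at worst nodes. Let $\cU$ be the set of nodal $g$ with $C_g$ smooth.

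\begin{thm}[Open transition theorem]\label{thm:ct}
The following are equivalent.
\begin{enumerate}
\item $X$ is simply connected.
\item There are a homomorphism $\phi:\prod_i(\C^\times)^{A_i}\to(\C^\times)^A$ and a branch of $g^Y$ such that $g^Y(\phi(Q))=g^X(Q)$ on a non-empty open set of $Q$.
\item Some branch of $g^Y$ takes the value $g^X(Q)$ for some $Q$.
\end{enumerate}
If they hold and $X=\bX_c$ is a smoothing, the identity in (2) holds, for a suitable branch, near every $Q$ with $g^X(Q)$ nodal. In particular, if Lau's polynomial $g^X(1)$ is nodal, it is the value at $q=1$ of a branch of $g^Y$.
\end{thm}

The proof takes the rest of this section.

\subsection{K\"ahler parameters as periods}
Put $\theta=(2\pi\sqrt{-1})^{-2}\,\der\log z_1\wedge\der\log z_2$. Let $g$ be holomorphic and invertible on an open set $U\subset\check T$. The cup product $\{g,-z_1,-z_2\}$ in Deligne cohomology \cite{EV} lies in $H^3_{\mathcal D}(U,\Z(3))\cong H^2(U,\C^\times)$. So it gives a homomorphism $\reg_g:H_2(U)\to\C^\times$, compatible with restriction. It satisfies
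\begin{equation}\label{eq:reg}
\reg_{gg'}=\reg_g\reg_{g'},\qquad\reg_{e^h}(\gamma)=\exp\int_\gamma h\theta,\qquad\reg_{z^v}=1,
\end{equation}
the last because $\{z_j,-z_j\}=0$. Hence $\reg_g(\gamma)$ is holomorphic in $g$ as long as $g\ne0$ on a cycle representing $\gamma$. Its logarithmic derivative in the direction $h$ is $\int_\gamma h\theta/g$.

For $B\subset A$, let $\cV_B$ be the set of $g=\sum a_vz^v$ such that for each $v\in B$ there is a torus $\gamma_v=\{|z|=\mathrm{const}\}$ on which $|a_vz^v|>\sum_{w\ne v}|a_wz^w|$. This inequality is convex in $(\log|a|,\log|z|)$. So $\cV_B$ is connected, and the classes $\gamma_v\in H_2(\check T-C_g)$ are well defined on it. By \eqref{eq:reg}, equation \eqref{eq:norm} reads
\begin{equation}\label{eq:period}
q_v=\reg_g(\gamma_v)\quad\text{for }g=g^Y(q).
\end{equation}

Fix a vertex $v_0$ of $P$. The class $\gamma_{v_0}$ is defined for all $g\in\cU_0$. For $g\in\cU$, the Gysin sequence gives $H_2(\check T-C_g)=\Z\gamma_{v_0}\oplus H_1(C_g)$, where a loop is identified with the tube around it. We obtain a surjection of local systems on $\cU$,
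$$\rho:H_2(\check T-C_g)\longrightarrow H:=H_1(\bar C_g,\Z).$$
By a \emph{Lagrangian} we mean a primitive isotropic sublattice of half rank. Disjoint circles which cut $\bar C_g$ into pieces of genus zero span a Lagrangian.

Near the large volume limit, each edge $vw$ of the triangulation gives a circle $c_{vw}\subset C_g$, close to a core of the cylinder $a_vz^v+a_wz^w=0$. These circles cut $C_g$ into pairs of pants and punctured discs \cite{Mik}. The tube around $c_{vw}$ is $\pm(\gamma_v-\gamma_w)$, and the class of $c_{vw}$ in $H_1(\check T)=M$ is a primitive normal to $v-w$. So the circles span a Lagrangian $L_Y$, and the $\gamma_v$ span $\rho^{-1}(L_Y)$. This lattice has rank $|A|$, so they form a basis of it. Those with $v\in\partial P$ span $\ker\rho$.

\begin{lemma}\label{lem:coord}
Let $G$ be nodal, possibly smooth, and let $g\in\cU$ be close to $G$. Let $L\subset H$ be a Lagrangian containing the vanishing cycles of the nodes of $G$. As $\gamma$ runs over a basis of $\rho^{-1}(L)$, the functions $\reg_g(\gamma)$ extend to holomorphic coordinates on a neighborhood of $G$ in $\C^A$.
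\end{lemma}

\begin{proof}
A class in $H_1(C_g)$ with image in $L$ has zero intersection with the vanishing cycles. So it comes from the smooth part of $C_G$, and its tube avoids $C_G$. Hence the functions extend.

Let $h\in\C^A$ be in the kernel of their differential at $G$. The residue $\eta$ of $h\theta/G$ is a one-form on the normalization of $\bar C_G$, with at most simple poles at the punctures and over the nodes. Its period vanishes on every cycle in the smooth part of $C_G$ whose class lies in $L$. These include the small loops around the poles, so $\eta$ is holomorphic. They also span a Lagrangian in the homology of the normalization, so $\eta=0$ by Riemann's bilinear relations. Thus $G$ divides $h$, and comparing Newton polygons shows that $h/G$ is constant. The period on $\gamma_{v_0}$ now gives $h=0$.
\end{proof}

In particular, by \eqref{eq:period}, every path in $\cU$ gives an analytic continuation of $g^Y$. We need a path which carries $L_Y$ to a Lagrangian adapted to $g^X$.

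\subsection{Vanishing cycles}
A \emph{unit square} is a set $\{v,v+f,v+f',v+f+f'\}$, where $f,f'$ is a basis of $N$. Its relation is $e_v-e_{v+f}-e_{v+f'}+e_{v+f+f'}\in\bL$. A \emph{pentagon} is a convex lattice polygon with exactly five vertices.

\begin{lemma}\label{lem:pent}
Suppose $P$ contains a pentagon. Then $A$ contains an affine unimodular copy of $\Pi=\{(0,0),\pm(1,0),\pm(0,1),(1,1)\}$, and the relations of the unit squares in $A$ generate $\bL$.
\end{lemma}

\begin{proof}
We use the following observation twice.

$(*)$ \emph{Let a convex polygon contain $(0,0)$, $(2,0)$ and at most one lattice point of height one. Then its lattice points of positive height lie on one ray from $(1,0)$. If it also contains $(3,0)$, there is at most one of them.}

Indeed, let $(x,y)$ be a lattice point of the polygon with $y\ge2$. The slice at height one contains $[x/y,\,2+(x-2)/y]$. This interval has length at least one, so it contains exactly one integer $c$. The inequalities $c-1<x/y$ and $2+(x-2)/y<c+1$ force $x=1+(c-1)y$. For the last assertion, apply this also with $(1,0)$ and $(3,0)$.

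Take a pentagon $p_1\cdots p_5$ in $P$ with the fewest lattice points. The triangle $p_1p_2p_3$ has no lattice point off the line $p_1p_3$ except $p_2$, since such a point could replace $p_2$. The same holds at each vertex. So the edges are primitive, and each vertex has lattice distance one from the line through its neighbors. Two of the vertices are congruent modulo two, and they are not adjacent. We may therefore take $p_1=(0,0)$, $p_2=(0,-1)$ and $p_3=(l,0)$ with $l\ge2$.

The edge $p_4p_5$ does not lie on a ray from the interior point $(1,0)$. By $(*)$, the pentagon contains a point $(2k,1)$ and one of $(2k\pm1,1)$. Convexity gives $0<k<l$. These two points, together with $p_2$, $(k,0)$ and $(k\pm1,0)$, form a copy of $\Pi$.

We prove the second assertion by induction on $|A|$. The three unit squares of $\Pi$ generate its relations. If $A\ne\Pi$, choose a vertex $w$ of $P$ outside $\Pi$. By induction applied to $P'=\conv(A-\{w\})$, it suffices to find a unit square in $A$ containing $w$. Suppose there is none, and move $w$ to the origin.

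Let $f_0,\dots,f_r$ be the Hilbert basis of the cone of $P$ at $w$, in order. These points lie on $\partial P'$, and consecutive ones are bases of $N$. By assumption $f_j+f_{j+1}\notin A$. By convexity no $\alpha f_j+\alpha'f_{j+1}$ with $\alpha,\alpha'\ge1$ lies in $A$. So the center $o$ of $\Pi$, which is interior to $P'$, is $kf_j$ with $k\ge2$ and $0<j<r$.

Take coordinates with $f_j=(1,0)$, $f_{j+1}=(0,1)$ and $f_{j-1}=(b,-1)$. The only points of $A$ of height $\pm1$ are $f_{j\pm1}$, because $f_{j\pm1}-f_j$ is outside the cone. By $(*)$, every point of $A$ off the axis is $(1-y,y)$ or $(1+(b-1)y,-y)$ with $y\ge1$. Since $\Pi$ has at least three points off any line, $(*)$ also gives $(3,0)\notin A$. Hence $o=(2,0)$, and neither of the two opposite pairs of $\Pi$ lies on the axis. Each pair has sum $(4,0)$, which forces $(b-2)y=2$. So the two pairs coincide, a contradiction.
\end{proof}

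Suppose $P$ contains a pentagon. The $g\in\cU_0$ with $\bar C_g$ singular form an irreducible hypersurface $\mathcal D$, whose general member has a single node \cite[Chapter 1]{GKZ}. Fix a base point in $\cU$. Let $\Delta\subset H$ be the set of vanishing cycles, with both signs, of paths to general points of $\mathcal D$. The vanishing cycle of a node in $\check T$ of any polynomial in $\C^A$ lies in $\Delta$, since the node persists along a hypersurface germ. Let $V$ be the span of $\Delta$, and let $\Gamma$ be the group generated by the Picard-Lefschetz transvections in elements of $\Delta$. Every element of $\Gamma$ is the monodromy of a loop in $\cU$.

\begin{thm}[Janssen {\cite[Theorem 2.5]{Jan}}]\label{thm:Jan}
Let $V$ be a lattice with an alternating form, and let $j:V\to V^*$ be the induced map. Suppose $\Delta$ generates $V$, is a single orbit of the group $\Gamma$ generated by its transvections, and contains two elements with pairing one. Then $\Gamma$ contains every isometry of $V$ which acts trivially on $V^*/j(2V)$.
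\end{thm}

\begin{prop}\label{prop:van}
Suppose $P$ contains a pentagon.
\begin{enumerate}
\item The vanishing cycles satisfy the hypotheses of Theorem \ref{thm:Jan}.
\item The kernel of $H_1(C_g)\to H_1(\check T)$ maps into $V$.
\item For $g\in\cV_A\cap\cU$, the map $e_v\mapsto\rho(\gamma_v)$ sends the relation of each unit square into $\Delta$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Take coordinates in which $\Pi\subset A$. The polynomial $(1-z_1z_2)(2-z_1^{-1}-z_2^{-1})$ is supported on $\Pi$ and has an $A_3$ singularity at $(1,1)$. Adding a general small linear function gives a Morsification, whose level sets are curves of our family. So $\Delta$ contains the vanishing cycles of $A_3$, among which are $\nu,\nu'$ with pairing one. The group generated by their two transvections takes $\nu$ to $-\nu$. It remains to show that the transvections in all elements of $\Delta$ are conjugate in $\Gamma$.

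The polynomials singular at $(1,1)$ form the linear space $\bL\otimes\C$. Any two vertex coefficients are linearly independent on it. Otherwise a non-zero affine function would vanish on all but two points of $A$, which is impossible as $\Pi\subset A$. So $\pi_1(\cU_0)$, which is generated by the loops around the vertex hyperplanes, is generated by loops in $\cU_0\cap(\bL\otimes\C)$.

The pairs $(g,z)\in\cU_0\times\check T$ with $g$ singular at $z$ form a connected manifold dominating $\mathcal D$. By what we just showed, it stays connected when pulled back to the universal cover $\tilde\cU_0$. Hence the preimage $\tilde{\mathcal D}\subset\tilde\cU_0$ is irreducible. The group $\pi_1(\tilde\cU_0-\tilde{\mathcal D})$ is therefore generated by meridians, all conjugate to each other. Its monodromy image is $\Gamma$, which proves (1).

(2) Keep these coordinates, so that $0$ is interior to $P$. A general $g$ is a Morse function on $\check T$. The curves $\bar C_{g-s}$, $s\in\C$, are compact, and they meet $Z-\check T$ transversally in the same points. So $g:\check T\to\C$ is a Lefschetz fibration, trivial near the punctures. Up to homotopy, $\check T$ is obtained from $C_g$ by attaching discs along vanishing cycles.

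(3) Take coordinates in which the square is $\{0,1\}^2$. Since $\cV_A\cap\cU$ is connected, we may take $g$ very close to $\sum_{(i,j)\in A}\epsilon^{i(i-1)+j(j-1)}z_1^iz_2^j$ with $\epsilon$ small. On compact sets this is close to $(1+z_1)(1+z_2)$, which has a node at $(-1,-1)$. The tube around the vanishing cycle is homologous, up to sign, to the torus $|z_1+1|=|z_2+1|=1/2$. In each variable, the small circle is the difference of the circles of radii $10$ and $1/10$ about the origin. So this torus has class $\gamma_{(1,1)}-\gamma_{(1,0)}-\gamma_{(0,1)}+\gamma_{(0,0)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:ct}}
Clearly (2) implies (3).

\begin{proof}[Proof that (1) implies (2)]
Choose the $\lambda_i$ generic, so that the tropical curves of the factors cross transversally. The two-dimensional cells of $\cS$ are then unimodular triangles and parallelograms. Each parallelogram is a translate of a sum of edges of two different $\cT_i$. The edges of $\cS$ are translates of the edges of the $\cT_i$, all of which occur. So the vertex set $B$ of $\cS$ contains $\partial P\cap N$. By (1) and Lemma \ref{lem:X}, the edge vectors of $\cS$ generate $N$.

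Take $Q$ generic, with $|Q_{i,v}|$ comparable to $\epsilon^{\lambda_i(v)}$ and $\epsilon$ small. Then $G=g^X(Q)$ has smooth factors, is nodal, and lies in $\cV_B$. Take a base point $g\in\cU$ near $G$, and transport $L_Y$ to it inside $\cV_B\cap\cU$. The classes $\rho(\gamma_v)$ with $v\in B$ span a direct summand $L'$ of $L_Y$.

Apply the pants decomposition to each factor of $G$. Each edge $vw$ of $\cS$ gives a circle $c_{vw}$ in the smooth part of $C_G$, with tube $\pm(\gamma_v-\gamma_w)$. These circles are disjoint, span $L'$, and cut the normalization into pieces of genus zero. So $L'$ and the vanishing cycles of the nodes of $G$ together span a Lagrangian $L_X$.

\emph{Claim: some element of $\Gamma$ carries $L_Y$ to $L_X$.} If $B=A$ then $L_Y=L'=L_X$, and no monodromy is needed. Otherwise $\cS$ has a parallelogram whose sides $f$, from $R_i$, and $f'$, from $R_j$, satisfy $|\det(f,f')|\ge2$.

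We first find a pentagon in $P$. One of the polygons $\sum_{l\ne j}R_l$ and $\sum_{l\ne i}R_l$ is two-dimensional, since otherwise $\pi_1(X)=N/\langle f,f'\rangle\ne0$. Say it is the first. Its lattice points generate $N$ affinely, and $\det(f',\cdot)$ takes two values on them which differ by at least two. So it takes at least three values. Hence the polygon contains a lattice triangle with no side parallel to $f'$. Adding the segment $f'$ gives a pentagon, and Lemma \ref{lem:pent} and Proposition \ref{prop:van} apply.

Consider the unimodular lattice $H_0=L'^\perp/L'$. Let $\Gamma_0\subset\Sp(H_0)$ be the image of the stabilizer of $L'$ in $\Gamma$. The circles $c_{vw}$ of $\cS$ generate $H_1(\check T)$, so $L'+V=H$ by Proposition \ref{prop:van}(2). Thus $V\cap L'^\perp\to H_0$ is surjective. A splitting embeds $H_0$ as an orthogonal summand of $V$, orthogonal to $L'$. An isometry of $H_0$ which is trivial modulo two, extended by the identity, acts trivially on $V^*/j(2V)$. By Theorem \ref{thm:Jan} it lies in $\Gamma$. (Here $V$ has finite index in $H$ by Proposition \ref{prop:van}(2), as the loops around the punctures span $H_1(\check T,\R)$.) Therefore $\Gamma_0$ contains the level two congruence subgroup.

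Next, $L_X/L'$ and $L_Y/L'$ are both generated by images of elements of $\Delta\cap L'^\perp$. For $L_X$ this is the definition. For $L_Y$, note that $\Z^A=\bL+\Z^B$, because $B$ generates $N$ affinely. Then use Lemma \ref{lem:pent} and Proposition \ref{prop:van}(3).

Reduce modulo two. The transvections in either set of generators commute, so they generate a $2$-subgroup of the finite image of $\Gamma_0$. After moving $L_Y/L'$ by an element of $\Gamma_0$, both subgroups lie in one Sylow $2$-subgroup. Two transvections in vectors with odd pairing have a product of order three modulo two. So the reductions of the two Lagrangians are orthogonal, and hence equal.

Now choose $s\in\Sp(H_0)$ carrying $L_Y/L'$ to $L_X/L'$. The stabilizer of a Lagrangian is $GL_k(\Z)\ltimes\operatorname{Sym}_k(\Z)$, and it surjects onto the stabilizer of the reduction. So we may correct $s$ to be trivial modulo two. Then $s\in\Gamma_0$, and the claim is proved.

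Continue $g^Y$ along the resulting path to $g$. It carries the basis $(\gamma_v)_{v\in A}$ to a basis $(\gamma_v')$ of $\rho^{-1}(L_X)$. By Lemma \ref{lem:coord}, the functions $q_v=\reg_g(\gamma_v')$ are coordinates near $G$. The inverse map is a branch of $g^Y$.

It remains to compute these coordinates on $g^X(Q)$ as $Q$ varies. The lattice $\rho^{-1}(L_X)$ is generated by the $\gamma_v$ with $v\in B$ and by small tori around the nodes. A torus around a node bounds in the complement of any single factor of $G$, so $\reg_G=1$ on it by \eqref{eq:reg}. For $v\in B$, equations \eqref{eq:reg} and \eqref{eq:norm} give $\reg_G(\gamma_v)=\prod_iQ_{i,v_i}$. Each $\gamma_v'$ is an integer combination of these generators. So $q_v$ is a Laurent monomial $\phi_v(Q)$ with coefficient one, which proves (2).

If $X$ is a smoothing, $g^X$ is polynomial in $Q$. The nodal values of $Q$ form a connected Zariski open set, over which the curves are equisingular. Along a path in this set, the transport of $L_X$ keeps containing the vanishing cycles. So Lemma \ref{lem:coord} applies at every point of the path, and the identity $q=\phi(Q)$ persists. Since $\phi(1)=1$, this proves the last assertions of the theorem.
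\end{proof}

\begin{proof}[Proof that (3) implies (1)]
Suppose $\pi_1(X)\ne0$. By Lemma \ref{lem:X}, no $R_i$ is two-dimensional. So every component of the curve of $G=g^X(Q)$ is a translate of a subtorus, and is rational. Moreover $H_1(Z)$, the quotient of $M$ by the primitive normals of $P$, is isomorphic to $\pi_1(X)$.

Let $\psi$ be a branch of $g^Y$ with $\psi(\underline q)=G$. The Jacobian of a branch is not identically zero, so the preimage of $\C^A-\cU$ is always a proper analytic subset. We may assume that the path of continuation avoids it, except at its end. Transport the $\gamma_v$ and $L_Y$ along the image path. Equation \eqref{eq:period} remains valid. Also $L_Y\to H_1(Z)$ remains surjective, as it is at the start, where the $c_{vw}$ generate $H_1(\check T)$.

Take a small holomorphic disc centered at $\underline q$, whose other points $\psi$ maps into $\cU$. Let $\mathsf M$ be the monodromy around its center. Since $\psi$ is single-valued near $\underline q$, we have $\reg_g(\mathsf M\gamma_v-\gamma_v)=1$ on an open set of $g$. The class $\mathsf M\gamma_v-\gamma_v$ vanishes in $H_2(\check T)$, so it is a tube. Differentiate in the directions $z^w$ with $w$ interior to $P$. The residues of the forms $z^w\theta/g$ span the holomorphic one-forms on $\bar C_g$, and all of them have zero period on $\rho(\mathsf M\gamma_v-\gamma_v)$. So this class vanishes, and $\mathsf M$ fixes $L_Y$ pointwise.

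After base change, the family of curves over the disc is dominated by a semistable family. A power $\mathsf M^k$ is then a product of positive powers $k_j$ of the transvections in its disjoint vanishing cycles $\nu_j$. For $x\in L_Y$ we get
$$0=\langle\mathsf M^kx-x,x\rangle=\pm\sum_jk_j\langle x,\nu_j\rangle^2.$$
So $x$ is represented by a cycle on the normalization of the central fiber. Each component of this normalization maps to $Z$ through a point or through the normalization $\bP^1$ of a component of $\bar C_G$. Hence $x$ vanishes in $H_1(Z)$. This contradicts the surjectivity of $L_Y\to H_1(Z)\ne0$.
\end{proof}

\section{Examples}

\subsection{A singularity with no smoothing}
Let $R_0=\conv\{(1,0),(0,1),(-1,-1)\}$ and $R_1=[0,(1,0)]$. Then $X_P$ is an isolated singularity, and this is its only non-trivial decomposition. So it has no smoothing \cite{Alt}. The threefold $X$ contains a copy of $\bP^2$, and $Y_0=K_{\bP^2}$. After rescaling, its SYZ mirror is
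$$\bu\bv=\Bigl((1-2Q_0+5Q_0^2-32Q_0^3+\cdots)+z_1+z_2+\frac{Q_0}{z_1z_2}\Bigr)(1+Q_1z_1).$$

\subsection{The hexagon}
Let $Y$ be the canonical bundle of the del Pezzo surface of degree six. The two smoothings of $X_P$ have
\begin{align*}
g^X&=(1+z_1)(1+z_2)(1+Qz_1^{-1}z_2^{-1}),\\
g^X&=(1+z_1+z_1z_2)(1+Q_1z_1^{-1}+Q_2z_1^{-1}z_2^{-1}).
\end{align*}
For small K\"ahler parameters, the origin is a vertex of every two-dimensional cell of $\cS$, so Theorem \ref{thm:small} applies. It says that the infinite series $1+\delta_0$ of $Y$ collapses to $1+Q$ and to $1+Q_1+Q_2$ respectively. Setting the parameters to $1$ gives the coefficients $2$ and $3$ found in \cite{Lau}.

\subsection{A transition which is never small}
Let $R_0$ be the standard triangle and $R_1=[0,(1,2)]$. Then $P$ has seven lattice points, while a mixed subdivision has at most six vertices. So Theorem \ref{thm:small} does not apply. However, $X$ is simply connected, and
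$$g^X(1)=(1+z_1+z_2)(1+z_1z_2^2)$$
is nodal, with nodes at the three roots of $z_2^3+z_2^2=1$. By Theorem \ref{thm:ct} it is the value at $q=1$ of a branch of $g^Y$.

\subsection{Lens spaces}
Let $P$ be a parallelogram with primitive sides and area $m\ge2$. Its smoothing is a free quotient of $T^*S^3$ by $\Z/m$. For $m=2$ it is $T^*\R\bP^3$, and $Y=K_{\bP^1\times\bP^1}$. Lau's polynomial lies in the closure of the mirror family of $Y$. By Theorem \ref{thm:ct}, it is nevertheless not a value of any branch of $g^Y(q)$.

\end{document}
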